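\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[numbers, square]{natbib}
\usepackage[letterpaper, margin=1.2truein]{geometry}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sgn}{\mathop{\sf sign}}

\title{A Short Proof of the Detection Boundary\\ for Testing Equivalence of Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and elementary proof of the theorem of Gao and Ma on testing whether two Gaussian mixture datasets cluster the same subjects in the same way. The theorem gives a detection boundary made of five pieces, together with a higher criticism test that attains it. We obtain the lower bound from one Gaussian moment generating function and the upper bound from the probability of one quadrant. The five pieces turn out to be the minimum of a single rational function over a triangle. The same estimates give the threshold for testing exact equality, and a contiguity argument handles unknown means.
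\end{abstract}

\section{Introduction}

Two datasets on the same subjects are often pooled for clustering, which presumes that they divide the subjects alike. Gao and Ma \cite{GM} asked when a violation of this assumption can be detected. In their model one observes independent vectors $X_i\sim N(z_i\theta,I_p)$ and $Y_i\sim N(\sigma_i\eta,I_q)$, $i\in[n]$, with unknown labels $z,\sigma\in\{-1,1\}^n$. With
$$\ell(z,\sigma)=\frac1n\Big(\big|\{i:z_i\neq\sigma_i\}\big|\wedge\big|\{i:z_i=\sigma_i\}\big|\Big),$$
the problem is to test
\begin{equation}
H_0:\ell(z,\sigma)=0\quad\mbox{vs.}\quad H_1:\ell(z,\sigma)>\epsilon. \label{eq:problem}
\end{equation}
The worst-case error of a test $\psi$ and the minimax error are
$$R_n(\psi,\theta,\eta,\epsilon)=\sup_{\ell(z,\sigma)=0}\E\psi+\sup_{\ell(z,\sigma)>\epsilon}\E(1-\psi),\qquad R_n(\theta,\eta,\epsilon)=\inf_\psi R_n(\psi,\theta,\eta,\epsilon).$$

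For constants $\beta\in(0,1)$, $r>0$ and $s\geq0$, the calibration of \cite{GM} is
\begin{equation}
\epsilon=n^{-\beta},\quad \frac{2\|\theta\|\|\eta\|}{\sqrt{\|\theta\|^2+\|\eta\|^2}}=\sqrt{2r\log n},\quad \frac{|\|\theta\|^2-\|\eta\|^2|}{\sqrt{\|\theta\|^2+\|\eta\|^2}}=\sqrt{2s\log n}. \label{eq:GM-cali}
\end{equation}
Equivalently, the smaller and the larger of $\|\theta\|^2$ and $\|\eta\|^2$ are $a\log n$ and $b\log n$, where
$$a=r+s-\sqrt{s}\sqrt{r+s},\qquad b=r+s+\sqrt{s}\sqrt{r+s}.$$
Throughout the paper we assume only that $\beta\in(0,1)$ and
\begin{equation}
\epsilon=n^{-\beta},\quad \|\theta\|^2\wedge\|\eta\|^2=(a+o(1))\log n,\quad \|\theta\|^2\vee\|\eta\|^2=(b+o(1))\log n. \label{eq:cali}
\end{equation}

The main result of \cite{GM} is its Theorem 3.3.\footnote{Statement numbers refer to the arXiv version of October 2019.} It says that a higher criticism (HC) test has vanishing error when $\beta<\beta^*(r,s)$, and that no test does when $\beta>\beta^*(r,s)$. The function $\beta^*(r,s)$, displayed in \eqref{eq:beta-star} below, has a different expression on each of five regions. We reprove this theorem in full, for the same test and all $(r,s)$, and find that
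\begin{equation}
\beta^*(r,s)=\min_{x,y\geq0,\ x+y\leq1}F(x,y),\qquad F(x,y)=\frac{1+2ax(1+x)+2by(1+y)}{1+x+y}. \label{eq:triangle}
\end{equation}

Three observations make the proof short. First, a likelihood ratio moment of order $1+x+y$ shows that testing is impossible when $\beta>F(x,y)$. This needs neither truncation nor Laplace asymptotics. Second, the event counted by the HC test contains a quadrant in the two independent coordinates $\theta^TX_i$ and $\eta^TY_i$. Its null probability is then bounded by a change of measure and never has to be computed. Third, a two-line identity shows where the two bounds meet, so no optimization problem has to be solved.

\paragraph{Related works}
The theorem and the test are due to \cite{GM}. We also take from that paper the prior that flips labels at random and the comparison of the test's score with the log-likelihood ratio. The proof there rotates the two coordinates and derives null and alternative tail asymptotics (Lemmas 6.3 and 6.4). It then solves a max--min problem in five cases for the upper bound. For the lower bound it derives the boundary again, by Laplace's method and five auxiliary optimizations (Propositions 6.1--6.5). No result of \cite{GM} is assumed here.

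Sparse mixture detection was developed by Ingster \cite{Ingster} and by Donoho and Jin \cite{DJ}, from whom we take the analysis of HC at a single threshold. General formulas for univariate mixtures were given by Cai and Wu \cite{CW} and Ditzhaus \cite{Ditzhaus}, and our use of the Hellinger distance and the first inequality in \eqref{eq:sqrt} follow \cite{CW}. The closest later work we know is that of Kotekal \cite{Kotekal}. It expresses the boundary of a general sparse mixture through the large deviation rate function of the log-likelihood ratio, and gives a condition under which HC applied to likelihood ratios is optimal. A proof along that route rests on these general theorems. It must also establish the large deviation principle, find the rate function, optimize, and pass from mixtures to worst-case labels. Formula \eqref{eq:triangle} can be viewed as a dual form of such expressions, but we use no large deviation or duality theorem.

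Moments of order between one and two are a classical substitute for truncation; see \cite{vBE}, and \cite{BBM} for sums of random exponentials. What we add is the splitting of that order between the two components of the null, and the matching of the resulting bound with a quadrant.

\paragraph{Paper organization}
Section \ref{sec:general} states the two bounds and the theorem. Sections \ref{sec:exact} and \ref{sec:adaptive} give two consequences, on exact equality and on unknown means. Proofs are in Section \ref{sec:proofs}, where Sections \ref{sec:pf-lower}--\ref{sec:pf-main} prove the main theorem.

\paragraph{Notation}
We use $[n]=\{1,\dots,n\}$, $u\wedge v=\min(u,v)$, $u\vee v=\max(u,v)$ and $u_+=u\vee0$. Total variation distance is denoted by ${\sf TV}$, and $H^2(P,M)=\int(\sqrt{dP}-\sqrt{dM})^2$. Recall that ${\sf TV}(P^n,M^n)^2\leq H^2(P^n,M^n)\leq nH^2(P,M)$. Limits are as $n\to\infty$, and ``with high probability'' means with probability tending to one uniformly over the labels under consideration.

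\section{The General Phase Diagram}\label{sec:general}

\subsection{The Likelihood Ratio of One Subject}

The problem and the test below are symmetric in the two datasets, so we assume $\|\theta\|\leq\|\eta\|$. For a single subject $(X,Y)$, put
$$A=\theta^TX,\qquad B=-\eta^TY.$$
Given labels $z,\sigma\in\{-1,1\}$, its law $P_{z\sigma}$ has density $f_{z\sigma}=he^{zA-\sigma B}$, where the function $h$ does not depend on the labels. Under $P_{+-}$,
\begin{equation}
A\sim N(\|\theta\|^2,\|\theta\|^2)\quad\mbox{and}\quad B\sim N(\|\eta\|^2,\|\eta\|^2)\quad\mbox{are independent.} \label{eq:AB}
\end{equation}
Let $P=\frac12(P_{++}+P_{--})$ and $Q=\frac12(P_{+-}+P_{-+})$, with densities $f$ and $g$. They describe a subject whose labels agree and one whose labels disagree. Define
$$L=\frac gf=\frac{\cosh(A+B)}{\cosh(A-B)},\qquad C=|A+B|-|A-B|.$$
Since $|A+B|\geq A+B$ and $\frac12e^{|u|}\leq\cosh u\leq e^{|u|}$, we have
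\begin{equation}
C\geq2(A\wedge B)\quad\mbox{and}\quad L\geq\tfrac12e^{C}. \label{eq:two-facts}
\end{equation}
Negating $(X,Y)$ negates both labels and leaves $C$ and $f$ unchanged. Hence $C$ has the same law under $P_{++}$, $P_{--}$ and $P$, and likewise under $P_{+-}$, $P_{-+}$ and $Q$.

\subsection{Which Moment Shall We Compute?}

The second moment of $L$ gives the sharp lower bound only for weak signals. We use the moment of order $1+x+y\in[1,2]$ instead, and assign the exponents $x$ and $y$ to the two components of $P$.

\begin{proposition}\label{prop:lower}
Let $x,y\geq0$ and $x+y\leq1$. If $\beta>F(x,y)$, then $R_n(\theta,\eta,\epsilon)\to1$.
\end{proposition}

\subsection{The HC Test and a Quadrant}

Let $C_i^-=|\theta^TX_i-\eta^TY_i|-|\theta^TX_i+\eta^TY_i|$ be the value of $C$ for subject $i$, and let $C_i^+=-C_i^-$. With $S(u)=P(C>u)$ and any fixed $\delta>0$, define
\begin{equation}
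T_n^\pm=\sup_{u\in\mathbb{R}}\frac{\big|\sum_{i=1}^n\indc{C_i^\pm>u}-nS(u)\big|}{\sqrt{nS(u)(1-S(u))}},\qquad
\dot\psi=\indc{T_n^-\wedge T_n^+>\sqrt{2(1+\delta)\log\log n}}. \label{eq:test}
\end{equation}
This is the test of \cite{GM}, where $u$ is measured in units of $\sqrt{2\log n}$. We bound its power through the quadrant $\{A>t\log n,\ B>t\log n\}$. For $t\geq a$, set
$$J(t)=\frac{(t-a)^2}{2a}+\frac{(t-b)_+^2}{2b},\qquad G(t)=\big(1-J(t)\big)\wedge\frac{1+2t-J(t)}{2}.$$

\begin{proposition}\label{prop:upper}
Let $t\geq a$. If $\beta<G(t)$, then $R_n(\dot\psi,\theta,\eta,\epsilon)\to0$.
\end{proposition}

\subsection{Five Regions and One Triangle}

In terms of $a=r+s-\sqrt s\sqrt{r+s}$, the boundary of \cite{GM} reads
\begin{equation}
\beta^*(r,s)=\begin{cases}
\frac12+2a, & 3s>r,\ \ a\leq\frac18,\\
\frac12(1+3r-s), & 3s\leq r,\ \ 5r+s\leq1,\\
2\sqrt r\sqrt{1-r-s}, & 5r+s>1,\ \ \frac18<a\leq\frac12,\ \ 2a(1-r-s)>r,\\
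2\sqrt{2a}-2a, & 5r+s>1,\ \ \frac18<a\leq\frac12,\ \ 2a(1-r-s)\leq r,\\
1, & a>\frac12.
\end{cases}\label{eq:beta-star}
\end{equation}
The two propositions meet at this value.

\begin{lemma}\label{lem:match}
There are $t\geq a$ and $x,y\geq0$ with $x+y\leq1$ such that $F(x,y)=G(t)=\beta^*(r,s)$.
\end{lemma}

\begin{thm}[Gao and Ma]\label{thm:main}
Assume \eqref{eq:GM-cali}, or more generally \eqref{eq:cali}. If $\beta<\beta^*(r,s)$, then $R_n(\dot\psi,\theta,\eta,\epsilon)\to0$. If $\beta>\beta^*(r,s)$, then $R_n(\theta,\eta,\epsilon)\to1$.
\end{thm}

The second conclusion is stated in \cite{GM} in the weaker form $\liminf R_n(\theta,\eta,\epsilon)>0$. The proof of Lemma \ref{lem:match} also explains the five regions: they record where in the triangle the minimum in \eqref{eq:triangle} is attained.
\begin{center}
\begin{tabular}{c|c|l}
line of \eqref{eq:beta-star} & $t$ & position of $(x,y)$\\ \hline
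1 & $3a$ & the vertex $(1,0)$\\
2 & $2r$ & the side $x+y=1$\\
3 & $\sqrt{r(1-r-s)}$ & the interior\\
4 & $\sqrt{2a}-a$ & the side $y=0$\\
5 & $a$ & the vertex $(0,0)$
\end{tabular}
\end{center}

\section{Testing for Exact Equality}\label{sec:exact}

As in \cite{GM}, Theorem \ref{thm:main} concerns $\beta<1$. The case $\epsilon=0$, where a single disagreement must be detected, is Theorem 4.1 of \cite{GM}. Its lower bound is proved there by a separate truncated second moment calculation. Here both directions follow from the estimates behind Theorem \ref{thm:main}.

\begin{corollary}\label{cor:exact}
If $a<\frac12$, then $R_n(\theta,\eta,0)\to1$. If $a>\frac12$, then $R_n(\dot\psi,\theta,\eta,0)\to0$.
\end{corollary}

\section{Adaptive Tests}\label{sec:adaptive}

For unknown $\theta$ and $\eta$, we use the data splitting scheme of \cite{GM}. Assign the subjects independently and uniformly to three sets $\D_0,\D_1,\D_2$. Compute estimators $\wh\theta,\wh\eta$ from $\D_0$, and put $\wh X_i=\wh\theta^TX_i/\|\wh\theta\|$, $\wh Y_i=\wh\eta^TY_i/\|\wh\eta\|$ and
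$$\wh\mu=\Big(\frac1{|\D_1|}\sum_{i\in\D_1}\wh X_i^2-1\Big)_+^{1/2},\qquad \wh\nu=\Big(\frac1{|\D_1|}\sum_{i\in\D_1}\wh Y_i^2-1\Big)_+^{1/2}.$$
Let $\wh\psi$ be the test \eqref{eq:test} applied to $\{(\wh X_i,\wh Y_i)\}_{i\in\D_2}$, with $(|\D_2|,\wh\mu,\wh\nu)$ in place of $(n,\theta,\eta)$. Set $\wh\psi=0$ if any of these quantities is undefined.

\begin{corollary}\label{cor:adaptive}
Suppose that $\|\wh\theta-\theta\|\wedge\|\wh\theta+\theta\|\leq1$ and $\|\wh\eta-\eta\|\wedge\|\wh\eta+\eta\|\leq1$ with high probability. If $\beta<\beta^*(r,s)$, then $R_n(\wh\psi,\theta,\eta,\epsilon)\to0$.
\end{corollary}

Theorem 5.2 of \cite{GM} reaches the same boundary with a modified statistic and the threshold $(\log n)^3$, assuming estimation errors at most $n^{-\gamma}$ for some $\gamma>0$. Corollary \ref{cor:adaptive} shows that the unmodified test and bounded errors suffice.

\section{Proofs}\label{sec:proofs}

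Beyond textbook inequalities we use one published result, due to Eicker \cite{Eicker} and Jaeschke \cite{Jaeschke} (see also \cite[Section 16.1]{SW}). If $U_1,\dots,U_n$ are independent and uniform on $(0,1)$, then
\begin{equation}
\frac1{\sqrt{2\log\log n}}\sup_{0<v<1}\frac{\big|\sum_{i=1}^n\indc{U_i<v}-nv\big|}{\sqrt{nv(1-v)}}\to1\quad\mbox{in probability.} \label{eq:EJ}
\end{equation}
As in \cite{DJ,GM}, its only role is to justify the critical value in \eqref{eq:test}.

\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:pf-lower}

\begin{proof}
Let $\kappa=x+y\in[0,1]$. By convexity, $g^{1+\kappa}\leq\frac12(f_{+-}^{1+\kappa}+f_{-+}^{1+\kappa})$, and by symmetry the two terms have the same integral against $f^{-\kappa}$. Since $f\geq\frac12(f_{--}\vee f_{++})$, we also have $f^\kappa\geq\frac12f_{--}^xf_{++}^y$. Now $f_{+-}/f_{--}=e^{2A}$ and $f_{+-}/f_{++}=e^{2B}$, so \eqref{eq:AB} gives
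\begin{equation}
\E_PL^{1+\kappa}\leq\int\frac{f_{+-}^{1+\kappa}}{f^\kappa}\leq2\,\E_{+-}e^{2xA+2yB}=2e^{2x(1+x)\|\theta\|^2+2y(1+y)\|\eta\|^2}. \label{eq:moment}
\end{equation}
By \eqref{eq:cali}, the right side is $n^{(1+\kappa)F(x,y)-1+o(1)}$.

Draw $z$ uniformly from $\{-1,1\}^n$. If $\sigma=z$, the data have law $P^n$. If instead $\sigma$ is obtained by flipping each $z_i$ independently with probability $2\epsilon$, the data have law $M^n$, where $M=(1-2\epsilon)P+2\epsilon Q$. The number of flips is binomial, $n\epsilon\to\infty$ and $\epsilon\to0$, so Chebyshev's inequality gives $\ell(z,\sigma)>\epsilon$ with probability $1-o(1)$. Therefore
$$1\geq R_n(\theta,\eta,\epsilon)\geq1-{\sf TV}(P^n,M^n)-o(1)\geq1-\sqrt{nH^2(P,M)}-o(1).$$
For $u\geq-1$, the identity $|\sqrt{1+u}-1|(\sqrt{1+u}+1)=|u|$ shows that
\begin{equation}
(\sqrt{1+u}-1)^2\leq|u|\wedge u^2\leq|u|^{1+\kappa}. \label{eq:sqrt}
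\end{equation}
Take $u=2\epsilon(L-1)$. Using $|L-1|^{1+\kappa}\leq1+L^{1+\kappa}$, $\E_PL^{1+\kappa}\geq1$ and \eqref{eq:moment}, we get
\[
nH^2(P,M)\leq2n(2\epsilon)^{1+\kappa}\,\E_PL^{1+\kappa}\leq n^{-(1+\kappa)(\beta-F(x,y))+o(1)}\to0. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}\label{sec:pf-upper}

\begin{proof}
Let $m=|\{i:z_i\neq\sigma_i\}|$. Negating all the $Y_i$ replaces $\sigma$ by $-\sigma$ and exchanges $T_n^-$ with $T_n^+$. So it suffices to show that, with high probability, $T_n^-$ is below the critical value when $m=0$ and above it when $m>n^{1-\beta}$. The law of $C$ has no atoms, because $|C|=2(|A|\wedge|B|)$. When $m=0$, the variables $S(C_i^-)$ are thus independent and uniform, and \eqref{eq:EJ} applies.

Let $m>n^{1-\beta}$. Write $\pi_0=P(C>2t\log n)$ and $\pi_1=Q(C>2t\log n)$. The two inequalities in \eqref{eq:two-facts} give, respectively,
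\begin{equation}
\pi_1\geq P_{+-}(A>t\log n)\,P_{+-}(B>t\log n)\quad\mbox{and}\quad \pi_0\leq2n^{-2t}\pi_1. \label{eq:pi}
\end{equation}
For fixed $v\in\mathbb{R}$, a standard normal variable exceeds $(v+o(1))\sqrt{\log n}$ with probability $n^{-v_+^2/2+o(1)}$. Hence $\pi_1\geq n^{-J(t)+o(1)}$ by \eqref{eq:AB}.

The variable $W=\sum_{i=1}^n\indc{C_i^->2t\log n}-n\pi_0$ has mean $m(\pi_1-\pi_0)$, which is at least $m\pi_1/2$ for large $n$, and variance at most $n\pi_0+m\pi_1$. Since $\beta<G(t)$, there is a constant $c>0$ such that, for all large $n$ and all $m>n^{1-\beta}$,
$$\frac{n\pi_0+m\pi_1}{(m\pi_1)^2}\leq\frac{2n^{1-2t}}{m^2\pi_1}+\frac1{m\pi_1}\leq n^{2\beta-1-2t+J(t)+o(1)}+n^{\beta-1+J(t)+o(1)}\leq n^{-2c}.$$
By Chebyshev's inequality, $W\geq m\pi_1/4$ with probability at least $1-16n^{-2c}$. On this event the last display gives $T_n^-\geq W/\sqrt{n\pi_0}\geq n^c/4$, which exceeds the critical value for large $n$.
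\end{proof}

\subsection{Proofs of Lemma \ref{lem:match} and Theorem \ref{thm:main}}\label{sec:pf-main}

\begin{proof}[Proof of Lemma \ref{lem:match}]
For $t\geq a$, write $J=J(t)$ and define
$$x=\frac{t-a}{2a},\qquad y=\frac{(t-b)_+}{2b},\qquad \kappa=x+y,\qquad I=J+2t.$$
Then $J=2ax^2+2by^2$, $tx=ax(1+2x)$ and $ty=by(1+2y)$. The numerator of $F(x,y)$ is therefore $1+2t\kappa-J=(1+\kappa)(1-J)-\kappa(1-I)$, and
\begin{equation}
F(x,y)=1-J-\frac{\kappa}{1+\kappa}(1-I),\qquad G(t)=1-J-\frac12(1-I)_+. \label{eq:identity}
\end{equation}
Both $\kappa$ and $I$ are continuous, strictly increasing and unbounded in $t$, and $\kappa(a)=0$. Choose the smallest $t\geq a$ at which $\kappa\vee I\geq1$. Then $\kappa\leq1$, and either $I<1$ and $\kappa=1$, or $I=1$, or $I>1$ and $\kappa=0$. In each case \eqref{eq:identity} gives $F(x,y)=G(t)$.

It remains to read off this value. Since $\frac1{2a}+\frac1{2b}=\frac1r$ and $\frac{a+b}2=r+s$,
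$$(\kappa,I)=\Big(\frac{t-a}{2a},\ \frac{(t+a)^2}{2a}\Big)\ \mbox{ for }t\leq b,\qquad (\kappa,I)=\Big(\frac tr-1,\ \frac{t^2}r+r+s\Big)\ \mbox{ for }t\geq b.$$
Substituting $r=\frac{2ab}{a+b}$ and $s=\frac{(b-a)^2}{2(a+b)}$ in the conditions of \eqref{eq:beta-star} gives
\begin{gather*}
3s-r=\frac{(b-3a)(3b-a)}{2(a+b)},\qquad 5r+s-8a=\frac{(b-3a)(b+5a)}{2(a+b)},\\
2a(1-r-s)-r=\frac{2a^2}{a+b}\big(1-I(b)\big).
\end{gather*}
By the first identity, the root of $\kappa=1$ is $3a$ if $3s>r$, and $2r$ otherwise. The value of $I$ at this root is $8a$ or $5r+s$, respectively. By the second identity it is always $8a\wedge(5r+s)$.
\begin{itemize}
\item If $8a\wedge(5r+s)\leq1$, then $t$ is this root and $G(t)=2t+\frac12(1-I)$. This equals $\frac12+2a$ if $3s>r$, and $\frac12(1+3r-s)$ otherwise.
\item If $8a\wedge(5r+s)>1$ and $I(a)=2a\leq1$, then $I(t)=1$ and $G(t)=2t$. Here $t=\sqrt{r(1-r-s)}$ if $I(b)<1$, that is, if $2a(1-r-s)>r$, and $t=\sqrt{2a}-a$ otherwise.
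\item If $2a>1$, then $t=a$ and $G(t)=1$.
\end{itemize}
These are the five lines of \eqref{eq:beta-star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:triangle}]
The theorem follows by applying Propositions \ref{prop:lower} and \ref{prop:upper} with the $(x,y)$ and $t$ of Lemma \ref{lem:match}. The lemma also gives $0<\min F\leq\beta^*(r,s)\leq1$. If the middle inequality were strict, both propositions would apply to any $\beta$ in between, which is impossible.
\end{proof}

\subsection{Proofs of Corollary \ref{cor:exact} and Corollary \ref{cor:adaptive}}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
If $a<\frac12$, then $F(x,0)=\frac1{1+x}+2ax<1$ for small $x>0$. For $\beta\in(F(x,0),1)$, Proposition \ref{prop:lower} gives $R_n(\theta,\eta,0)\geq R_n(\theta,\eta,n^{-\beta})\to1$.

If $a>\frac12$, then as in Section \ref{sec:pf-upper} it suffices to bound $T_n^-$ from below when $m\geq1$. The bounds \eqref{eq:pi} hold for every $t$. For $t\in(\frac12,a)$ they give $\pi_1\to1$ and $n\pi_0\leq2n^{1-2t}$. With probability at least $\pi_1$, some $C_i^-$ exceeds $2t\log n$. Then $T_n^-\geq(1-n\pi_0)/\sqrt{n\pi_0}\geq n^{t-1/2}/2$ for large $n$.
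\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adaptive}]
The argument uses Le Cam's idea of contiguity. Fix $\beta'\in(\beta,\beta^*(r,s))$ and $K>0$, and let $\mu=\wh\theta^T\theta/\|\wh\theta\|$ and $\nu=\wh\eta^T\eta/\|\wh\eta\|$. Given the split and the data in $\D_0$, the variables $\wh X_i\sim N(z_i\mu,1)$ and $\wh Y_i\sim N(\sigma_i\nu,1)$, $i\notin\D_0$, are independent. Let $\Omega$ be the event that
\begin{enumerate}
\item[(i)] $|\D_1|\wedge|\D_2|\geq n/4$ and, under $H_1$, the labels restricted to $\D_2$ satisfy $\ell>|\D_2|^{-\beta'}$;
\item[(ii)] $\|\theta\|^2-\mu^2$ and $\|\eta\|^2-\nu^2$ lie in $[0,1]$;
\item[(iii)] $\big|\wh\mu-|\mu|\big|\vee\big|\wh\nu-|\nu|\big|\leq K/\sqrt n$.
\end{enumerate}
By Chebyshev's inequality, each part of the split receives at least a quarter of any given set of more than $n^{1-\beta}$ subjects with high probability. Apply this to $[n]$ and, under $H_1$, to the agreeing and the disagreeing subjects. This gives (i) with high probability. The same is true of (ii) by hypothesis, since $\|\theta\|^2-\mu^2$ is the squared distance from $\theta$ to the line through $\wh\theta$, and similarly for $\eta$.

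Next, $\wh X_i^2-1$ has conditional mean $\mu^2$ and variance $4\mu^2+2$, and $|\wh\mu-|\mu||\leq|\wh\mu^2-\mu^2|/|\mu|$. Under (i) and (ii), the conditional mean of $(\wh\mu-|\mu|)^2$ is therefore at most $24/n$ for large $n$, and likewise for $\wh\nu$. Hence $\mathbb{P}(\Omega^c)\leq48/K^2+o(1)$.

Now condition also on the data in $\D_1$, and suppose that $\Omega$ holds. The projected data in $\D_2$ are Gaussian with identity covariance and some mean vector $v$. Let $v'$ be the mean vector corresponding to parameters $(\wh\mu,\wh\nu)$ and labels $(\sgn(\mu)z,\sgn(\nu)\sigma)$. These sign changes do not affect $\ell$, and $\|v-v'\|^2\leq2K^2$ by (iii).

Under $v'$, the test $\wh\psi$ uses the true parameters. By (i)--(iii), Theorem \ref{thm:main} applies with sample size $|\D_2|$ and exponent $\beta'$. As the theorem holds along every sequence satisfying \eqref{eq:cali}, the error probability under $v'$ is at most some $\rho_n\to0$, uniformly on $\Omega$. The likelihood ratio of $v$ to $v'$ has second moment $e^{\|v-v'\|^2}$, so by the Cauchy--Schwarz inequality the error probability under $v$ is at most $e^{K^2}\sqrt{\rho_n}$. Thus $\limsup R_n(\wh\psi,\theta,\eta,\epsilon)\leq96/K^2$, and $K$ is arbitrary.
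\end{proof}

\end{document}
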